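\documentclass{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Elo}{E_{\mathrm{lo}}}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Realizing Borel complexities in the space of left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
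\maketitle

\begin{abstract}
We determine, up to multiplicity, which Borel complexities arise from the conjugacy action of a countable group on its space of left-orderings. Let $E$ be the orbit equivalence relation of any continuous action of a countable group on a compact, metrizable, zero-dimensional space. We construct a countable left-orderable group whose conjugacy relation is Borel equivalent to the disjoint union of continuum many copies of $E$. Since a space of left-orderings is itself compact and zero-dimensional, this is the largest possible class. In particular, the universal treeable relation and the shift relation of every countable group are realized. This solves a problem of Calderoni and Clay in a strong form.
\end{abstract}

\section{Introduction}

A \emph{left-ordering} of a group $G$ is a total ordering that is preserved by left multiplication. We identify it with its \emph{positive cone} $P=\{g : g>1\}$. When $G$ is countable, the positive cones form a compact, metrizable, zero-dimensional space $\LO(G)\subseteq 2^G$, on which $G$ acts continuously by $g\cdot P=gPg^{-1}$. We write $\Elo(G)$ for the orbit equivalence relation of this action.

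Such relations are compared by Borel reducibility. We write $E\leq_B E'$ if some Borel map $\varphi$ satisfies $x\mathbin{E}y\iff \varphi(x)\mathbin{E'}\varphi(y)$, and $E\sim_B E'$ if there are reductions in both directions. The simplest countable Borel equivalence relations are the \emph{smooth} ones, which reduce to the equality relation $\Delta$ on $2^\NN$. Next come the \emph{hyperfinite} ones, which reduce to eventual equality $E_0$. The \emph{universal} ones are those to which all the others reduce. A relation that is neither hyperfinite nor universal is \emph{intermediate}.

Answering a question of Deroin, Navas and Rivas \cite{DNR}, Calderoni and Clay \cite{CC1} showed that $\Elo(G)$ need not be smooth. They gave examples that are smooth, Borel equivalent to $E_0$, and universal, and they asked for an intermediate one. Later work placed more groups in these three classes. Free products are universal \cite{CC2}, the groups $\mathrm{BS}(1,n)$ with $n\geq2$ have the complexity of $E_0$ \cite{CC3,HLR}, and nilpotent groups may or may not be smooth \cite{Mol}. Poulin \cite{Pou} found non-hyperfinite relations in the action of the automorphism group of $\ZZ^n$ on its orderings. We know of no group in the literature for which $\Elo(G)$ has been identified outside these three classes.

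Behind the question of Calderoni and Clay lies the inverse problem of the subject: \emph{which} complexities occur? One restriction is evident. Say that a relation is \emph{of Cantor type} if it is the orbit equivalence relation of a continuous action of a countable group on a nonempty compact, metrizable, zero-dimensional space. Every $\Elo(G)$ is of Cantor type. We show that, once $E$ is replaced by the union $\Delta\times E$ of continuum many copies of itself, there is no other restriction.

\begin{theorem}\label{main}
If $E$ is of Cantor type, then there is a countable left-orderable group $G$ such that $\Elo(G)\sim_B\Delta\times E$.
\end{theorem}

\begin{corollary}\label{iff}
Let $E$ be a countable Borel equivalence relation with $\Delta\times E\leq_B E$. Then $E\sim_B\Elo(G)$ for some countable left-orderable group $G$ if and only if $E$ is Borel equivalent to a relation of Cantor type.
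\end{corollary}

The second condition makes no reference to orderings. Conditions of this kind are studied by Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV}. Corollary~\ref{iff} applies, for instance, to the universal treeable relation, which is intermediate, and to the shift relation of an arbitrary countable group and its free part (Corollary~\ref{list}).

The difficulty in Theorem~\ref{main} is the upper bound, for which every left-ordering of $G$ must be accounted for. Our group is a semidirect product $G=H\rtimes\Lambda$. The left-orderings of $H$ come from a prescribed compact family of actions on the circle (Sections~\ref{sec:circle} and~\ref{sec:orders}). The group $\Lambda$ permutes these actions in a prescribed way. It has free subgroups, yet all of its left-orderings have the same convex subgroups, so it adds almost no complexity of its own (Section~\ref{sec:chain}).

The closest earlier result is a theorem of Brum, Matte Bon, Rivas and Triestino \cite{BMRT}, which realizes certain expansive flows as spaces of actions on the line up to semiconjugacy. Orbit relations of flows are essentially hyperfinite, and our construction is different. The idea of prescribing rotation numbers by relations is Calegari's dynamical forcing \cite{Cal}. Other borrowed ideas are credited where they are used.

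\section{Some preliminary results}

In a left-ordered group we write $|g|=\max\{g,g^{-1}\}$. The first lemma is the mechanism behind Tararin groups; compare \cite[Example~2.8]{CC1}.

\begin{lemma}\label{klein}
If $t\neq1$ and $tbt^{-1}=b^{-1}$, then $b^n<|t|$ for all $n\in\ZZ$, in every left-ordering.
\end{lemma}

\begin{proof}
We may assume $t>1$. If $t\leq b^n$, then $b^{-n}=(t^{-1}b^n)t>1$. Hence $b^n<1<t$, a contradiction.
\end{proof}

\begin{lemma}\label{hull}
Let $M$ be a normal subgroup of a left-ordered group $G$. The convex hull $D$ of $M$ is a subgroup, and there is $N\lhd G$ such that $M\leq N\leq D$ and $G/N$ is left-orderable.
\end{lemma}

\begin{proof}
Let $m,n\in M$. If $g\leq m$ and $h\leq n$, then $gh\leq (gng^{-1})g\leq (gng^{-1})m$. If $m\leq g$, then $g^{-1}\leq g^{-1}m^{-1}g$. The same holds with the inequalities reversed, so $D$ is a convex subgroup. Let $N$ be the kernel of the order-preserving action of $G$ on $G/D$.
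\end{proof}

An increasing homeomorphism $g$ of $\RR$ that commutes with the unit translation has a \emph{translation number} $\tau(g)=\lim g^n(0)/n$. We use the following standard properties \cite{Ghy}. The function $\tau$ is homogeneous and invariant under conjugacy and semiconjugacy, and $|g(0)-\tau(g)|\leq1$. It vanishes exactly when $g$ has a fixed point. The \emph{defect} $\tau(gh)-\tau(g)-\tau(h)$ lies in $[-1,1]$ and depends only on the induced maps of the circle. A lift of a circle homeomorphism is determined by its translation number.

We also use the following facts about countable Borel equivalence relations. See \cite{DJK,JKL}, together with \cite{GJ} for abelian groups and \cite{HKL} for the last item.

\begin{proposition}\label{facts}
\leavevmode
\begin{enumerate-(a)}
\item Hyperfiniteness passes to subrelations and finite products. It passes from Borel sets to their saturations, and to countable unions of invariant Borel sets. It pulls back along countable-to-one Borel homomorphisms, and along equivariant Borel maps whose target is a free action.
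\item An increasing union of smooth relations is hyperfinite, and so is the tail equivalence relation of a countable-to-one Borel map. A finite index extension of a smooth relation is smooth.
\item Borel actions of countable abelian or locally finite groups are hyperfinite, and so is the action of $\PSL_2(\ZZ)$ on $\mathbb P^1(\RR)$.
\item Every hyperfinite relation reduces to every nonsmooth one.
\end{enumerate-(a)}
\end{proposition}

\section{Generating a rigid chain of convex subgroups}\label{sec:chain}

Let $A$ be the alternating group on five letters, and let $\Gamma_0$ be the free product of countably infinitely many copies of $A$. This group is perfect and is generated by elements of finite order. The kernel $F$ of the map $\Gamma_0\to A$ that is the identity on each factor is free of countably infinite rank.

\begin{proposition}\label{Lambda}
There are a countable group $\Lambda$, a countably infinite set $J$, homomorphisms $\pi\colon\Lambda\to\Gamma_0$ and $s\colon\Lambda\to\{\pm1\}^J$, and normal subgroups $M_j\leq\Lambda_j$ of $\Lambda$ for $j\in J$, with the following properties.
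\begin{enumerate-(a)}
\item There is a homeomorphism $\LO(\Lambda)\cong\{\pm1\}^J$ under which conjugation by $\lambda$ is multiplication by $s(\lambda)$.
\item Each $\Lambda_j$ is convex in every left-ordering, and $\bigcap_j\Lambda_j=\{1\}$.
\item $M_j\leq\ker\pi\cap\ker s$, the group $\Lambda_j/M_j$ is generated by elements of finite order, and $\pi(\Lambda_j\cap\ker s)=\Gamma_0$.
\end{enumerate-(a)}
\end{proposition}

We obtain $\Lambda$ as a direct limit. Below, a \emph{character} is a homomorphism to $\{\pm1\}$, and $G^2$ is the subgroup generated by the squares of $G$.

\begin{definition}
A \emph{flagged group} is a countable group $G$ with an epimorphism $\pi\colon G\to\Gamma_0$ and normal subgroups $G=G_0>G_1>\cdots$, such that $\bigcap_kG_k=\{1\}$ and each \emph{layer} $G_k/G_{k+1}$ is infinite cyclic. We fix epimorphisms $\nu_k\colon G_k\to\ZZ$ with kernel $G_{k+1}$.

An \emph{extension} of $G$ is a flagged group $G'\geq G$ whose map to $\Gamma_0$ extends $\pi$, together with an increasing map $k\mapsto k'$ such that:
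\begin{itemize}
\item $G\cap G'_{k'}=G_k$ and $G\cap G'_{k'+1}=G_{k+1}$;
\item every character of $G$ that is trivial on $G_{k+1}$ extends to a character of $G'$ that is trivial on $G'_{k'+1}$.
\end{itemize}
A \emph{switch} for layer $k$ is a pair $(t,\chi)$, where $t\in G_k$ and $\chi$ is a character that is trivial on $G_{k+1}$ and has $\chi(t)=-1$.
\end{definition}

A flagged group acts on each layer by a sign, so $G^2$ acts trivially on all layers. Since $G/G_k$ is solvable and $\Gamma_0$ is perfect, we have $\pi(G_k)=\pi([G_k,G_k])=\Gamma_0$ for all $k$. When constructing flags we silently delete repeated terms.

The next two lemmas adapt the classical use of wreath products to adjoin roots \cite{Bau} and to turn elements into commutators \cite{NN}.

\begin{lemma}\label{switch}
For every $k$ there is an extension of $G$ in which layer $k'$ has a switch.
\end{lemma}

\begin{proof}
If $G_k\not\leq G^2G_{k+1}$, then some character of the elementary abelian $2$-group $G/G^2G_{k+1}$ is nontrivial on $G_k$, and $G'=G$ works. Otherwise there is $u\in G_k\cap G^2$ with $\nu_k(u)=1$. Multiplying by an element of $[G_{k+1},G_{k+1}]$, we arrange that $\pi(u)=1$.

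Let $L=G_k\cap G^2\cap\ker\pi$, and let $w$ be the involution that swaps the factors of $G\times G$. Set
\[
G'=\{(g,h)w^\varepsilon : gh^{-1}\in L,\ \ \nu_k(gh^{-1})\equiv\varepsilon \bmod 2\}.
\]
This is a subgroup of $(G\times G)\rtimes\langle w\rangle$, because $\nu_k(gh^{-1})\bmod 2$ is a $w$-invariant homomorphism on the group of pairs with $gh^{-1}\in L$. Embed $G$ diagonally. We extend $\pi$, and every character of $G$, by evaluating at $g$. This gives homomorphisms since $L\leq G^2\cap\ker\pi$.

For $i\leq k$ let $G'_i$ consist of the elements with $g,h\in G_i$, so that $G'/G'_i\cong G/G_i$. Continue the chain by successively taking the kernels of
\[
\nu_k(g)+\nu_k(h),\quad \nu_k(g),\quad \nu_{k+1}(g)-\nu_{k+1}(h),\quad \nu_{k+1}(g),\quad \nu_{k+2}(g)-\nu_{k+2}(h),\quad\dots
\]
On the kernel of the first map, $\nu_k(gh^{-1})=2\nu_k(g)$ is even, so $\varepsilon=0$. Each map is a homomorphism on the preceding term. Conjugation multiplies it by $\pm1$, because the two coordinates of an element of $G'$ act on each layer of $G$ by the same sign. Thus we have a flag.

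Layer $k$ of $G$ goes to the layer given by the first map, and layer $i>k$ goes to the one given by $\nu_i(g)$. For $i\neq k$, the elements of $G'_{i'+1}$ have $g\in G_{i+1}$, so characters extend as required. They also do for $i=k$, because a character that is trivial on $G_{k+1}$ is trivial on $G_k\leq G^2G_{k+1}$. Finally, $t=(u,1)w$ and $\chi=(-1)^\varepsilon$ form a switch.
\end{proof}

\begin{lemma}\label{gadget}
Let $(t,\chi)$ be a switch for layer $k$, and let $c\in G_{k+1}\cap G^2\cap\ker\pi$. There is an extension $G'$ such that $c<|t|$ in every left-ordering of $G'$.
\end{lemma}

\begin{proof}
Let $V\leq G^\ZZ$ be generated by the constant functions and by $b_0\colon m\mapsto c^m$. It is invariant under the group $D_\infty$ of isometries of $\ZZ$. For $p\in V$, the class of $p(m)$ modulo $G_{k+1}\cap G^2\cap\ker\pi$ does not depend on $m$. Hence $V\rtimes D_\infty$ acts on $\ZZ$ through the character $\chi(p(0))$. Set
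\[
G'=\{(n,p,d)\in\ZZ\rtimes(V\rtimes D_\infty) : n\text{ is odd if and only if }d\text{ is a reflection}\}.
\]
Embed $G$ as the constant functions. Extend $\pi$, and every character of $G$, by evaluating at $p(0)$.

For $i\leq k+1$ let $G'_i$ consist of the elements with $p(0)\in G_i$. On $G'_{k+1}$ the coordinate $n$ is a homomorphism, and on its kernel $d$ is a translation. Conjugation multiplies each of these two integers by $\pm1$. Taking kernels twice, we reach $V_{k+1}$, where $V_i=V\cap (G_i)^\ZZ$.

We claim that for $p\in V_i$ the function $m\mapsto\nu_i(p(m))$ is a polynomial of degree at most $i+1$. Write $p(m)=gc_1^m\cdots c_l^m$, where each $c_j$ is a conjugate of $c^{\pm1}$ and $g=p(0)\in G_i$. The image of $G^2$ in $G/G_{i+1}$ is torsion-free and nilpotent of class at most $i+1$. In its Mal'cev completion, the logarithm of $c_1^m\cdots c_l^m$ is a polynomial in $m$ of degree at most $i+1$, by the Baker--Campbell--Hausdorff formula. These elements lie in the last layer, where the logarithm is proportional to $\nu_i$. This proves the claim.

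We can therefore pass from $V_i$ to $V_{i+1}$ by lowering the degree one step at a time. At degree $e$, the coefficient of $m^e$ multiplied by $e!$ is a homomorphism to $\ZZ$, which conjugation multiplies by $\pm1$. This completes the flag. Layer $i>k$ of $G$ goes to the degree zero layer of $V_i$. For every $i$, the elements of $G'_{i'+1}$ have $p(0)\in G_{i+1}$, so $G'$ is an extension.

Let $\rho_0(m)=-m$ and $\rho_1(m)=2-m$. Put $r_i=(1,1,\rho_i)$, $y=(2,1,1)$ and $b_1=b_0^{-1}c$. Then
\[
r_i^2=y,\qquad r_ib_ir_i^{-1}=b_i^{-1},\qquad [y,b_i]=1,\qquad tyt^{-1}=y^{-1}.
\]
In any left-ordering, Lemma~\ref{klein} gives $b_i<|r_i|<|y|$ and $|y|^2<|t|$. Therefore
\[
c=b_0b_1<b_0|y|=|y|b_0<|y|^2<|t|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Lambda}]
Start with a free group of countably infinite rank mapping onto $\Gamma_0$. It has a flag, obtained by embedding it in the free group of rank two and refining the lower central series of the latter. Now form a sequence of extensions. By the usual bookkeeping we arrange two things. Every layer that appears eventually receives a switch, by Lemma~\ref{switch}, and we keep this switch by extending its character at each later step. Lemma~\ref{gadget} is eventually applied to this switch and each eligible $c$.

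Let $\Lambda$ be the union, and let $J$ be the direct limit of the sets of layers. Each $j\in J$ gives normal subgroups $\Lambda_j<\Lambda_j^+$, namely the unions of the terms just below and just above that layer. The quotient $\Lambda_j^+/\Lambda_j$ is a union of infinite cyclic groups, and $\lambda$ acts on it by a sign $s(\lambda)_j$. These subgroups form a chain, and each nontrivial element lies in exactly one set $\Lambda_j^+\setminus\Lambda_j$. In particular $\bigcap_j\Lambda_j=\{1\}$.

Put $M_j=\Lambda_j\cap\Lambda^2\cap\ker\pi$. The group $\Lambda_j/M_j$ embeds in $\Gamma_0\times\Lambda/\Lambda^2$, and its image contains $\Gamma_0$ because $\pi([\Lambda_j,\Lambda_j])=\Gamma_0$. Since $s$ is trivial on $\Lambda^2$, this gives (c).

Fix a left-ordering of $\Lambda$, and let $D_j$ be the convex hull of $M_j$. By Lemma~\ref{hull} and (c), we have $\Lambda_j\leq D_j$. The element $t_j\in\Lambda_j^+$ of the switch satisfies $M_j<|t_j|$, so $t_j\notin D_j$. A convex subgroup contains the roots of its elements and $\Lambda_j^+/\Lambda_j$ has rank one, so $D_j\cap\Lambda_j^+=\Lambda_j$. If layer $i$ lies above layer $j$, then $D_j\leq D_i$, so $D_j$ also misses $\Lambda_i^+\setminus\Lambda_i$. Thus $D_j=\Lambda_j$, which proves (b).

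By (b), a left-ordering is determined by the orderings it induces on the groups $\Lambda_j^+/\Lambda_j$. Each of these groups has two orderings, and every choice defines a left-ordering lexicographically. This proves (a).
\end{proof}

\section{Generating actions on the circle}\label{sec:circle}

Let $E$ be of Cantor type. Every countable group is a quotient of $F$, so $E$ is induced by a continuous action of $F$ on a compact, metrizable, zero-dimensional space $X_0$. Put
\[
\Sigma=s(\Lambda),\qquad \Gamma=\Gamma_0\times\Sigma,\qquad K=A\times\{\pm1\}^J.
\]
The natural map from $\Gamma$ to the compact group $K$ has kernel $F$ and locally finite image. Let $\Gamma$ act on $K$ by translation, and diagonally on
\[
X=\big((\Gamma\times_FX_0)\cup\{*\}\big)\times K.
\]
The first factor is the one-point compactification of the induced space, which is a countable disjoint union of copies of $X_0$. Thus $X$ is compact, metrizable and zero-dimensional. Let $\kappa\colon X\to K$ be the projection. This section and the next prove the following.

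\begin{proposition}\label{H}
There are a countable group $H$, an action of $\Gamma$ on $H$ by automorphisms, and a $\Gamma$-equivariant Borel map $x\mapsto P_x$ from $X$ to $\LO(H)$, with the following properties. Let $Q=H\rtimes\Gamma$ act on $\LO(H)$ by conjugation.
\begin{enumerate-(a)}
\item If $h\gamma\in Q$ takes $P_x$ to $P_{x'}$, then $x'=\gamma x$. No element of $Q$ takes $P_x$ to $P_{x'}^{-1}$.
\item The action of $Q$ is hyperfinite off the orbits of the cones $P_x^{\pm1}$.
\item $H$ has no nontrivial left-orderable quotient on which $\Gamma_0$ acts trivially.
\end{enumerate-(a)}
\end{proposition}

We build $H$ in stages, each of which acts on a family of circles indexed by $X$.

\begin{definition}
A \emph{system} consists of the following data.
\begin{itemize}
\item A countable group $Q=H\rtimes\Gamma$, acting on $X$ through $\Gamma$, and an element $z\in H$ that is central in $Q$. Bars denote images modulo $\langle z\rangle$.
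\item Oriented lines $L_x$ for $x\in X$, and an action of $Q$ on $\bigsqcup_xL_x$ by increasing homeomorphisms $q\colon L_x\to L_{qx}$, in which $z$ moves every point up. Thus $\bar Q$ acts on the union $Y$ of the circles $S_x=L_x/\langle z\rangle$. For $g\in H$, let $f_g(x)$ be its translation number on $L_x$, with $z$ as the unit translation.
\item A countable $\bar Q$-set $\Omega$ of \emph{marks}, a distinguished mark $\sigma$, and injections $\omega\mapsto\omega(x)$ of $\Omega$ into $S_x$ that have dense image and satisfy $(q\omega)(qx)=q\cdot\omega(x)$.
\end{itemize}
We require the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=2.5pc]
\item The cyclic order of any three marks is locally constant in $x$, and every $f_g$ is continuous.
\item The stabilizer of $\sigma$ is $\Gamma$. For a mark outside $\bar Q\sigma$, its stabilizer in $\bar H$ has finite index in its stabilizer in $\bar Q$.
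\item The stabilizer in $\bar H$ of each point of $Y$ is trivial or infinite cyclic. Every element of infinite order in $\bar H$ fixes a mark.
\item The action of $\bar Q$ on the unmarked points of $Y$ is hyperfinite.
\end{enumerate}
The system is \emph{proximal} if, for every $x$ and every nonempty open arc $I\subseteq S_x$, some element of $\bar H$ maps $S_x\setminus I$ into $I$. An element $g\in H$ is \emph{primitive} if $\bar g$ has infinite order and generates the stabilizer in $\bar H$ of some mark.
\end{definition}

A point of $S_x$ is coded by $x$ and by its position relative to the marks. This makes $Y$ a standard Borel space on which $\bar Q$ acts in a Borel way. In a proximal system, $\bar H$ acts minimally on each $S_x$. If $g$ is primitive, then $f_g$ belongs to the countable group $C(X,\ZZ)$ of continuous integer-valued functions.

\begin{lemma}\label{initial}
There is a system with $H=\langle z\rangle$, whose marks are $\sigma$ and the free orbits of marks $\omega_0,\omega_1,\dots$.
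\end{lemma}

\begin{proof}
Embed $F$ in $\PSL_2(\ZZ)$, and lift its free generators to the universal cover $\RR$ of $\mathbb P^1(\RR)$. The resulting action of $F$ on $\RR$ is hyperfinite and has cyclic stabilizers. It is free on a set $R$ with countable complement. By Mycielski's theorem \cite{Myc}, there are topological embeddings $\iota_i\colon K\to R$ such that $\iota_i(K)$ lies in the $i$th rational interval and the points $\iota_i(k)$, for all $i$ and $k$, lie in distinct $F$-orbits.

Identify $A$ with the first free factor of $\Gamma_0$. For $\gamma=(\gamma_0,\cdot)\in\Gamma$ and $k=(a,\cdot)\in K$, write $\gamma_0a=a'\beta(\gamma,k)$ with $a'\in A$ and $\beta(\gamma,k)\in F$. Then $\beta$ is a continuous cocycle. Let $S_x=\RR\cup\{\infty\}$, and set
\[
\gamma\cdot(x,t)=\big(\gamma x,\ \beta(\gamma,\kappa(x))\,t\big),\qquad \sigma(x)=\infty,\qquad \omega_i(x)=\iota_i(\kappa(x)).
\]
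Let $L_x$ be the universal cover and $z$ the deck translation. Lift $\Gamma$ so that it fixes the points over $\infty$.

We have $(\gamma\omega_i)(x)=\beta(\gamma,k)\iota_i(k)$, where $k=\gamma^{-1}\kappa(x)$. For a given $x$, this point determines $i$, $k$ and $\beta(\gamma,k)$, and hence $\gamma$. So distinct marks are continuous functions of $x$ that never agree, which gives (S1). Conditions (S2) and (S3) are clear.

For (S4), the action of $\Gamma$ on $K\times R$ is free. Its orbit relation lies in the product of the hyperfinite relations of $\Gamma$ on $K$ and of $F$ on $R$. So the action on $X\times R$ is hyperfinite. The set $X\times(\RR\setminus R)$ is the saturation of the countably many sets $\{x:\kappa(x)\in\{1\}\times\{\pm1\}^J\}\times\{t\}$ with $t\notin R$. On each of these, the relation is induced by the abelian group $\mathrm{Stab}_F(t)\times\Sigma$, so it is hyperfinite.
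\end{proof}

Define $\gamma<_x\gamma'$ if $(\gamma\omega_0)(x)<(\gamma'\omega_0)(x)$ in $\RR$. These total orderings of $\Gamma$ depend continuously on $x$, and $\gamma<_x\gamma'$ implies $\delta\gamma<_{\delta x}\delta\gamma'$.

We shall enlarge a system in two situations.
\begin{enumerate}[label=(\Roman*),leftmargin=2.5pc]
\item The system is that of Lemma~\ref{initial}.
\item The system is proximal, and we are given $f\in C(X,\ZZ)$ and an \emph{admissible triple}. This means primitive elements $g_1,g_2,g_3$, not necessarily distinct, such that $d=f_{g_3}-f_{g_1}-f_{g_2}$ takes values in $\{-1,0,1\}$.
\end{enumerate}

\begin{proposition}\label{graft}
In either situation there is a proximal system, denoted with primes, that has the same $z$ and $\sigma$, has $Q\leq Q'$ and $H=Q\cap H'$, and satisfies the following.
\begin{enumerate-(a)}
\item $Y\subseteq Y'$, compatibly with the actions of $\bar Q$, and $Y$ has the same marked points as before. No element of $\bar Q'\setminus\bar Q$ takes a point of $Y$ into $Y$.
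\item There are monotone retractions $r\colon S'_x\to S_x$ that lift to $Q$-equivariant monotone surjections $L'_x\to L_x$. If $y\in Y$ is unmarked, or is marked by an element of $\bar Q\sigma$, then $r^{-1}(y)=\{y\}$.
\item In situation \textup{(I)}, there is a primitive $g_0\in H'$ such that $f_{g_0}=0$ and $\bar g_0$ is a product of elements of finite order.
\item In situation \textup{(II)}, $g_3$ is the product of an $H'$-conjugate of $g_1$ and an $H'$-conjugate of $g_2$. Moreover, some primitive $t\in H'$ has $f_t=f$.
\end{enumerate-(a)}
\end{proposition}

By (a) and (b), the elements of $H$ keep their functions $f_g$, and primitive elements stay primitive. The proof orders a Bass--Serre tree in the manner of \cite{BS,DS}.

\begin{proof}
\emph{Step 1: the graph of groups.} We join new vertex groups $B$ to $\bar Q$. For each $x$, each $B$ acts on a marked copy of $\mathbb P^1(\RR)$. Each edge is attached to a mark at both of its ends, and the edge group fixes these marks.

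In situation (I), for each $i$ take a copy $B_i$ of $\PSL_2(\ZZ)$ with its usual action. Mark the fixed points of the elements of infinite order, together with one free orbit. Join $B_i$ to $\bar Q$ by an edge $e_i$ with trivial group, attached to a point of the free orbit and to $\omega_i$.

In situation (II), let $B$ be free on $b_1,b_2$, and put $b_3=b_1b_2$. Over $x$, let it act by
\[
b_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
b_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}\text{ if }d(x)=0,\qquad
b_2=\begin{pmatrix}1&0\\-2&1\end{pmatrix}\text{ if }d(x)\neq0.
\]
The product has trace $6$ in the first case and $-2$ in the second. So the defect of $(b_1,b_2)$ is an even integer in the first case and an odd one in the second; that is, it is $0$ or $\pm1$. Orient the circle so that the defect equals $d(x)$. For each maximal cyclic subgroup of $B$ mark one of its fixed points, making the choice equivariantly and depending only on $d(x)$. For $i=1,2,3$, join $B$ to $\bar Q$ by an edge $e_i$ that identifies $b_i$ with $\bar g_i$. Attach it to the mark of $\langle b_i\rangle$, and to a mark whose stabilizer in $\bar H$ is $\langle\bar g_i\rangle$.

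In both situations $B$ acts as a finite index subgroup of $\PSL_2(\ZZ)$. So it acts minimally, and its point stabilizers are trivial or infinite cyclic.

Let $\bar Q'$ be the fundamental group of this graph of groups, and let $T$ be its Bass--Serre tree \cite{Ser}. The edge groups lie in $\bar H$, so the map $\bar Q\to\Gamma$ extends to $\bar Q'$ by killing the groups $B$ and the stable letters. Let $\bar H'$ be its kernel. Let $v_0$ be the vertex with stabilizer $\bar Q$. Call its translates \emph{old} and the other vertices \emph{new}. Every edge joins an old vertex to a new one.

At a new vertex, at most one edge is attached to each mark, and the stabilizers of distinct edges intersect trivially. In situation (II) this is because the $\langle b_i\rangle$ are pairwise nonconjugate maximal cyclic subgroups of a free group. It follows that
\begin{equation}\label{acyl}
\text{every path of three edges in $T$ has trivial stabilizer in $\bar Q'$.}\tag{$*$}
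\end{equation}

\emph{Step 2: the circles.} Inducing the vertex actions gives a marked circle $S_{v,x}$ for each vertex $v$ and each $x$, with $qS_{v,x}=S_{qv,qx}$ and $S_{v_0,x}=S_x$. Regard $e_i$ as an edge of $T$ at $v_0$, and label $qe_i$ by $i$ and by the image of $q$ in $\Gamma$. The group of $e_i$ is the full stabilizer in $\bar H$ of its attaching mark. So the edges attached to a given mark of an old vertex have distinct labels, and by (S2) they are finite in number. Order them first by $i$ and then by $<_x$.

The \emph{directions} at $v$ are the points of $S_{v,x}$ and the edges at $v$. Order them cyclically by inserting, immediately after each point, the edges attached to it, in the order just chosen. A point together with these edges is a \emph{block}. Let
\[
S'_x=\partial T\sqcup\bigsqcup_vS_{v,x}.
\]
Think of the points of $S_{v,x}$ as leaves hanging from $v$. Three distinct elements of $S'_x$ then lie in three different directions at a unique vertex, and we give them the cyclic order of these directions. This defines cyclic orders on the sets $S'_x$ that are preserved by $\bar Q'$. The set of elements beyond an oriented edge is an arc, which we call a \emph{branch}.

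We claim that for distinct $\xi,\eta\in S'_x$, the open arc $(\xi,\eta)$ contains all the blocks over some open arc of some $S_{v,x}$, along with their branches. At each vertex of the geodesic from $\xi$ to $\eta$, everything in a direction strictly between those of $\xi$ and $\eta$ lies in $(\xi,\eta)$. So the claim holds unless, at each such vertex, the direction of $\eta$ follows that of $\xi$ within one block. In that case the direction of $\eta$ is always an edge, so the geodesic enters some new vertex through an edge. But that edge is the last member of its block, a contradiction. In particular, the order is dense and the marks of the vertex circles form a countable dense set.

Next, every branch has a last element. For a branch that starts at a new vertex, it is the point where the entering edge is attached. For one that starts at an old vertex, it is either that point or the last element of a branch of the first kind.

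Now open $S'_x$ at $\sigma(x)$ and consider a Dedekind cut. Starting at $v_0$, follow the branches that it splits. If this never stops, the resulting end of $T$ realizes the cut. Otherwise the cut separates the directions at some vertex $v$. If the lower part has a last direction, then it has a last element. If not, the upper part begins with a point of $S_{v,x}$, since $S_{v,x}$ is complete and blocks are finite. So $S'_x$ is a circle.

Let $r$ collapse each branch at $v_0$ to its attaching point. This is a $\bar Q$-equivariant monotone retraction onto $S_x$. No edge is attached to an unmarked point or to a translate of $\sigma$. Similar retractions exist onto all the other vertex circles.

\emph{Step 3: marks and stabilizers.} By \eqref{acyl}, a nontrivial element that fixes an end of $T$ is hyperbolic. So the stabilizer of an end embeds in $\ZZ$. Let $\Omega'$ consist of the marks of all the vertex circles, and of the countably many ends with nontrivial stabilizer in $\bar H'$. Then (S2), (S3) and (a) hold, because every element is either hyperbolic or conjugate into a vertex group. The vertex at which three marks separate does not depend on $x$, and the cyclic order of their directions there is locally constant. This is the first half of (S1).

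The attaching points are dense in each vertex circle. At the old vertices in situation (I), this holds because every mark other than $\sigma$ is used. In all other cases it follows from minimality. So every nonempty open arc $I$ of $S'_x$ contains a branch. Choose a new vertex in this branch, and an element of its stabilizer that moves the edge pointing out of the branch. This element lies in $\bar H'$ and maps $S'_x\setminus I$ into $I$. This proves proximality.

\emph{Step 4: hyperfiniteness.} On the unmarked points of the old circles, the relation is the saturation of the one in (S4). On the new circles it is hyperfinite, because each $B$ acts trivially on $X$ and through $\PSL_2(\ZZ)$ on $\mathbb P^1(\RR)$.

For $X\times\partial T$ we use tail equivalence, as in \cite{DJK,KOSS}. Let $W$ be the space of pairs $(x,\rho)$, where $\rho$ is a geodesic ray in $T$, modulo $\bar Q'$. By \eqref{acyl}, we can normalize the first three edges of $\rho$, so $W$ is a standard Borel space. Deleting the first edge induces a countable-to-one Borel map $W\to W$. The map $(x,\xi)\mapsto(x,[v_0,\xi))$ reduces the orbit relation on $X\times\partial T$ to the tail equivalence relation of this map. This proves (S4).

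\emph{Step 5: the lines.} Let $L'_x$ be the pullback of the covering $L_x\to S_x$ along $r$. It is the universal cover of $S'_x$, the group $Q$ acts on $\bigsqcup_xL'_x$, and (b) holds.

In situation (I), generate $B_i$ by elements with rotation numbers $1/2$ and $1/3$. Let $u_i,u_i'$ act on each $L'_x$ as their lifts with these translation numbers. This gives an action of
\[
Q'=\langle Q,\ u_i,u_i'\ (i\in\NN)\mid u_i^2=(u_i')^3=z\rangle.
\]
The translation numbers of the elements of $\langle u_0,u_0'\rangle$ can be computed over the circle of $B_0$, so they do not depend on $x$. A suitable lift $g_0$ of a generator of a cusp stabilizer gives (c).

In situation (II), put $e_3$ in the spanning tree and set
\[
Q'=\langle Q,\ t_1,t_2\mid [t_1,z]=[t_2,z]=1,\ \ g_3=t_1g_1t_1^{-1}\,t_2g_2t_2^{-1}\rangle.
\]
The stable letters are hyperbolic, so they have fixed points on $S'_x$. Let $t_1$ and $t_2$ act on $L'_x$ as the lifts with translation number $f(x)$. The two sides of the last relation lift the same map of $S'_x$. Their translation numbers are $f_{g_3}(x)$ and $f_{g_1}(x)+f_{g_2}(x)+d(x)$, by Step~1. These are equal, so the relation holds. The translation length of $t_1$ on $T$ is $2$, the least possible, so $t_1$ is primitive. This gives (d).

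In both situations $Q'/\langle z\rangle=\bar Q'$. We let $H'$ be the preimage of $\bar H'$.

It remains to show that $f_g$ is continuous for $g\in H'$. Fix $\tilde\sigma\in L'_x$ over $\sigma(x)$, and let $[g]_x$ be the lift of $\bar g$ that takes $\tilde\sigma$ into $[\tilde\sigma,z\tilde\sigma)$. Then $[g]_x[h]_x=z^{c_x(g,h)}[gh]_x$. Here $c_x(g,h)\in\{0,1\}$ is determined by the positions of the marks $\sigma$, $\bar g\sigma$, $\bar g\bar h\sigma$, so it is locally constant in $x$. The translation number of $[g]_x$ is within $1/n$ of $\frac1n\sum_{i<n}c_x(g,g^i)$, so it is continuous in $x$. Hence every defect $f_{gh}-f_g-f_h$ is continuous. It follows that the elements $g$ with $f_g$ continuous form a subgroup. This subgroup is normal in $Q'$ and contains $H$ and the new generators, so it is $H'$.
\end{proof}

\section{The left-orderings of $H$}\label{sec:orders}

Apply Proposition~\ref{graft} once in situation (I), and then infinitely often in situation (II). We obtain proximal systems $Q_n=H_n\rtimes\Gamma$ for $n\geq1$, acting on spaces $Y_n$. Arrange that every admissible triple that appears is treated, at some later stage, together with every $f$. There is such a triple, namely $(g_0,g_0,g_0)$.

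From now on $H=\bigcup_nH_n$ and $Q=\bigcup_nQ_n$. We have:
\begin{enumerate}[label=(R\arabic*),leftmargin=2.5pc]
\item Every $f\in C(X,\ZZ)$ equals $f_g$ for some primitive $g$.
\item If $(g_1,g_2,g_3)$ is admissible, then $g_3$ is the product of an $H$-conjugate of $g_1$ and an $H$-conjugate of $g_2$.
\item Every element of $H$ either has finite order modulo $\langle z\rangle$, or equals $z^mg^n$ with $g$ primitive.
\end{enumerate}
If $g$ is primitive, then so are $g^{-1}$ and $gz$.

\begin{lemma}\label{cofinal}
In every left-ordering of $H$, the convex hull of $\langle z\rangle$ is $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hull}, it suffices to show that every torsion-free quotient of $\bar H$ is trivial. Such a quotient kills $g_0$. We show that it kills each primitive $g$, by induction on $\max|f_g|$; by (R3) this is enough. If $f_g=0$, apply (R2) to $(g_0,g_0,g)$. Otherwise use (R1) to choose a primitive $g'$ with $f_{g'}=f_g-\operatorname{sgn}f_g$, and apply (R2) to $(g',g_0,g)$.
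\end{proof}

Let $\LO^+(H)$ be the set of cones that contain $z$. For $P\in\LO^+(H)$, define the integer $\lfloor g\rfloor$ by $z^{\lfloor g\rfloor}\leq g<z^{\lfloor g\rfloor+1}$, and set $\tau_P(g)=\lim\lfloor g^n\rfloor/n$. This is the translation number of $g$ in the dynamical realization of $P$, normalized so that $z$ is the unit translation.

The next lemma recovers a point of $X$ from an ordering. That averages of points cannot occur is in the spirit of Burger's extremality theorem \cite{Bur}, but the proof is elementary.

\begin{lemma}\label{point}
For every $P\in\LO^+(H)$ there is a unique $x=x(P)\in X$ such that $\tau_P(g)=f_g(x)$ for all $g\in H$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_P$. By (R2), every admissible triple satisfies
\begin{equation}\label{ineq}
|\tau(g_3)-\tau(g_1)-\tau(g_2)|\leq1.\tag{$**$}
\end{equation}
The triples $(g,g_0^{\pm1},gz)$ show that $\tau(g_0)=0$. If $g,g'$ are primitive and $f_g=f_{g'}$, then the triple $(g',g_0,gz)$ gives $\tau(g)\leq\tau(g')$. By symmetry and (R1), the formula $\psi(f_g)=\tau(g)$, for primitive $g$, defines a function $\psi\colon C(X,\ZZ)\to\RR$. It satisfies $\psi(0)=0$, $\psi(-f)=-\psi(f)$ and $\psi(f+1)=\psi(f)+1$.

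Apply \eqref{ineq} to a triple with functions $f$, $f'$ and $f+f'+1$. This gives $\psi(f+f')\leq\psi(f)+\psi(f')$. As $\psi$ is odd, it is additive.

Next we show that $\psi$ is integer-valued. Let $g$ be primitive, and let $m$ be the least integer greater than $\tau(g)$. By (R2), $gz=g'g_0'$, where $g'$ and $g_0'$ are conjugates of $g$ and $g_0$. In the dynamical realization, $g_0'$ has a fixed point $p$. Then $gz(p)=g'(p)<p+m$, so $\tau(g)+1\leq m$. Hence $\tau(g)=m-1$.

Finally, let $U\subseteq X$ be clopen. A triple with functions $0$, $0$ and $2\cdot1_U-1$ gives $|2\psi(1_U)-1|\leq1$, so $\psi(1_U)\in\{0,1\}$. The sets $U$ with $\psi(1_U)=1$ therefore form an ultrafilter of clopen sets. Thus $\psi$ is evaluation at a point $x$. By (R3) and homogeneity, $\tau(g)=f_g(x)$ for all $g\in H$. Uniqueness follows from (R1).
\end{proof}

Since $f_{qgq^{-1}}(qx)=f_g(x)$, we have $x(q\cdot P)=q\,x(P)$ for all $q\in Q$.

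Say that $P$ \emph{sits at} $y\in Y_n$ if every $g\in H_n$ with $g\tilde y>\tilde y$ belongs to $P$. Here $\tilde y$ is any lift of $y$ to the line. The existence part of the next lemma is the semiconjugacy argument of Ghys and Matsumoto \cite{Ghy,Mat}.

\begin{lemma}\label{sit}
Let $P\in\LO^+(H)$ and $n\geq1$. Then $P$ sits at exactly one point $y_n(P)$ of the circle of $Y_n$ over $x(P)$. The map $y_n$ is Borel and $Q_n$-equivariant, and $y_n=r\circ y_{n+1}$. At most two cones have the same sequence $(y_n(P))_n$.
\end{lemma}

\begin{proof}
Identify the line over $x(P)$ with $\RR$ so that $z$ is the unit translation. For $g\in H_n$ set
\[
\theta(g)=\sup_{k\in H_n}k^{-1}\big(\lfloor kg\rfloor\big)=\sup_{k\in H_n}\big(k^{-1}(0)+\lfloor kg\rfloor\big).
\]
This is finite, since by Lemma~\ref{point} both $\lfloor kg\rfloor$ and $-k^{-1}(0)$ stay within a bounded distance of $\tau_P(k)$. The map $\theta$ is nondecreasing, and $\theta(hg)=h\theta(g)$. So $P$ sits at the image of $\theta(1)$.

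Let $y\neq y'$ be points of this circle. Choose open arcs $I,I'$ whose closures lie in different components of the complement of $\{y,y'\}$. Composing two elements given by proximality, we find an element of $\bar H_n$ that maps the complement of $I$ into $I'$. It has a fixed point in $I'$. Its lift with fixed points moves the lifts of $y$ and $y'$ in opposite directions. So $P$ cannot sit at both points.

Uniqueness gives the equivariance and, with Proposition~\ref{graft}(b), the equality $y_n=r\circ y_{n+1}$. The map $y_n$ is Borel because its graph is. Lastly, $P\cap H_n$ is determined by $y_n(P)$ and by an ordering of the stabilizer of a lift of $y_n(P)$. By (S3) this stabilizer is trivial or infinite cyclic. So there are at most two possibilities for each $P\cap H_n$, and hence at most two for $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{H}]
By (S2), each $H_n$ acts freely on the orbit of a lift of $\sigma(x)$. So there is a unique cone $P_x\in\LO^+(H)$ that sits at $\sigma(x)$ at every stage. In particular $H$ is left-orderable. The map $x\mapsto P_x$ is Borel and $\Gamma$-equivariant, and $x(P_x)=x$. Since $\LO^+(H)$ is $Q$-invariant, this proves (a).

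For (b), it suffices to consider $\LO^+(H)$, because $P\mapsto P^{-1}$ commutes with $Q$. If $y_n(P)$ is unmarked or is marked by an element of $\bar Q_n\sigma$, then $y_m(P)=y_n(P)$ for all $m\geq n$, by Proposition~\ref{graft}(b). Hence $\LO^+(H)$ splits into three $Q$-invariant Borel sets, which we treat in turn.

\emph{Case 1: some $y_n(P)$ is marked by an element of $\bar Q_n\sigma$.} These are exactly the cones in the orbits of the $P_x$.

\emph{Case 2: some $y_n(P)$ is unmarked.} Let $U_n$ be the set of cones for which $y_n(P)$ is unmarked. Suppose that $P$ and $q\cdot P$ both lie in $U_n$. Then $q\in Q_n$. Otherwise $q\in Q_m\setminus Q_{m-1}$ for some $m>n$, and $q$ takes $y_m(P)\in Y_{m-1}$ to $y_m(q\cdot P)\in Y_{m-1}$, contrary to Proposition~\ref{graft}(a). So $y_n$ is an at most two-to-one homomorphism from the orbit relation on $U_n$ to the hyperfinite relation in (S4). By Proposition~\ref{facts}(a), the action of $Q$ on $\bigcup_nU_n$ is hyperfinite.

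\emph{Case 3: every $y_n(P)$ is marked by an element outside $\bar Q_n\sigma$.} By Proposition~\ref{facts}(b), it suffices to show that each $Q_n$ acts smoothly on this set. There are countably many orbits of marks, so we may fix a mark $\omega$ and consider only the cones for which $y_n(P)$ is marked by $\omega$. Two of these lie in the same $Q_n$-orbit exactly when they lie in the same orbit of the stabilizer of $\omega$. By (S2) and (S3), that stabilizer has a finite index subgroup $\langle\bar g\rangle$ with $g\in H_n$. It remains to see that $\langle g\rangle$ acts smoothly.

Suppose that $g$ fixes $y_m(P)$ for all $m\geq n$. Then $g$ commutes with the stabilizer in $H_m$ of a lift of $y_m(P)$, because the preimage in $H_m$ of a cyclic subgroup of $\bar H_m$ is abelian. So $g\cdot P=P$.

Otherwise, let $m\geq n$ be least such that $g$ moves $y_m(P)$. Since $g$ fixes $\omega$, the point $y_m(P)$ lies in an open arc $I$ that is a component of the set of points moved by $g$. On $I$, the element $g$ is conjugate to a translation. Let $p$ be the first marked point of $I$ in a fixed enumeration of the marks. Exactly one cone in the $\langle g\rangle$-orbit of $P$ sits, at stage $m$, in the half-open subarc of $I$ from $p$ to $gp$. This gives a Borel transversal and completes the proof of (b).

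For (c), suppose that $H/N$ is such a quotient. Choose $P\in\LO^+(H)$ in which $N$ is convex. By Lemma~\ref{cofinal}, $N\cap\langle z\rangle=\{1\}$. Each coset of $N$ is then convex and contains at most one power of $z$, so $\lfloor\cdot\rfloor$ varies on it by at most $1$. Therefore $\tau_P$ factors through $H/N$ and is $\Gamma_0$-invariant. By Lemma~\ref{point}, $\Gamma_0$ fixes $x(P)$. This is impossible, since $\Gamma_0$ fixes no point of $K$.
\end{proof}

\section{Realizability of $\Delta\times E$}

\begin{proof}[Proof of Theorem~\ref{main}]
If $E$ is smooth, then $\Delta\times E\sim_B\Delta\sim_B\Elo(\ZZ^2)$. So assume that $E$ is not smooth. By Proposition~\ref{Lambda}(c), the map $(\pi,s)\colon\Lambda\to\Gamma$ is onto. Let $\Lambda$ act on $H$ through this map, and set
\[
G=H\rtimes\Lambda.
\]
This group is countable, and it is left-orderable because $H$ and $\Lambda$ are.

We claim that $H$ is convex in every left-ordering of $G$. The group $M_j$ acts trivially on $H$, so it is normal in $G$. Let $D_j$ be its convex hull in $G$, and take $N\leq D_j$ as in Lemma~\ref{hull}. Since $G/N$ is torsion-free, Proposition~\ref{Lambda}(c) gives $\Lambda_j\leq N$. Every element of $\Gamma_0$ acts on $H$ as conjugation by an element of $\Lambda_j$. So $\Gamma_0$ acts trivially on the left-orderable group $H/(H\cap N)$, and $H\leq N$ by Proposition~\ref{H}(c). On the other hand $D_j\cap\Lambda\leq\Lambda_j$, by Proposition~\ref{Lambda}(b). Thus $D_j=H\Lambda_j$, and $H=\bigcap_jD_j$ is convex.

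Consequently $P\mapsto(P\cap H,P\cap\Lambda)$ is a homeomorphism
\[
\LO(G)\cong\LO(H)\times\{\pm1\}^J.
\]
The group $G$ acts through its quotient $Q$, by conjugation on the first factor and by translation by $\Sigma$ on the second. We split this space according to Proposition~\ref{H}.

Off the orbits of the cones $P_x^{\pm1}$, the orbit relation is contained in a product of two hyperfinite relations, so it is hyperfinite. On the rest of the space, by Proposition~\ref{H}(a), it is Borel equivalent to two copies of the orbit relation of $\Gamma$ on
\[
X\times\{\pm1\}^J=\big((\Gamma\times_FX_0)\cup\{*\}\big)\times K\times\{\pm1\}^J.
\]
Over $*$, the action factors through the locally finite group $A\times\Sigma$, so it is hyperfinite. Elsewhere, every orbit meets $X_0\times K\times\{\pm1\}^J$. On that set the relation is induced by $F$, which acts trivially on the Cantor space $K\times\{\pm1\}^J$. So there the relation is isomorphic to $\Delta\times E$.

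Hence $\Elo(G)$ is the disjoint union of a hyperfinite relation and a relation Borel equivalent to $\Delta\times E$. The hyperfinite part reduces to $E$ by Proposition~\ref{facts}(d). Adding one more copy of $E$ does not change the complexity of $\Delta\times E$, so $\Elo(G)\sim_B\Delta\times E$.
\end{proof}

Corollary~\ref{iff} is now immediate, since $\Elo(G)$ is of Cantor type.

For a countable group $\Theta$, let $E(\Theta)$ be the orbit relation of the shift on $(2^\NN)^\Theta$, and let $E^{\mathrm{free}}(\Theta)$ be its restriction to the free part.

\begin{corollary}\label{list}
Each of the following is Borel equivalent to $\Elo(G)$ for some countable left-orderable group $G$:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item $E(\Theta)$ and $E^{\mathrm{free}}(\Theta)$, for any countably infinite group $\Theta$;
\item the universal treeable countable Borel equivalence relation;
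\item $E\times E_0$, for any $E$ of Cantor type.
\end{enumerate}
\end{corollary}

\begin{proof}
Every Borel action of $\Theta$ embeds equivariantly in $(2^\NN)^\Theta$, and a free action lands in the free part. So both relations in (i) absorb the factor $\Delta$. The first is of Cantor type. The second is Borel isomorphic to the orbit relation of a closed invariant subset of $(2^\NN)^\Theta$, by \cite{FKSV}. Item (ii) is $E^{\mathrm{free}}(\Theta)$ for $\Theta$ free of rank two \cite{JKL}. For (iii), the relation $E\times E_0$ is of Cantor type and $\Delta\times E_0\leq_BE_0$.
\end{proof}

The relation in (ii) is neither hyperfinite nor universal \cite{JKL}, so it solves the problem posed in \cite{CC1}. More generally, anything known about the relations in (i) now holds for spaces of left-orderings. Here is one instance.

\begin{corollary}
There are countable left-orderable groups $G_R$, indexed by the sets $R$ of primes greater than $3$, such that $\Elo(G_R)\leq_B\Elo(G_{R'})$ if and only if $R\subseteq R'$.
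\end{corollary}

\begin{proof}
Let $\Theta_R=\SL_3(\ZZ)\times\bigoplus_{p\in R}\bigoplus_{\NN}\ZZ/p\ZZ$, and choose $G_R$ with $\Elo(G_R)\sim_BE^{\mathrm{free}}(\Theta_R)$. If $R\subseteq R'$, then inducing actions from $\Theta_R$ to $\Theta_{R'}$ gives a reduction. Conversely, Thomas \cite{Tho} deduced the following from Popa's superrigidity theorem. If $\Theta$ is the product of $\SL_3(\ZZ)$ with a countable group, and the free part of $2^\Theta$ reduces to a free Borel action of a countable group $\Theta'$, then there is a homomorphism $\Theta\to\Theta'$ with finite kernel. So a reduction forces $\Theta_{R'}$ to contain an element of order $p$ for each $p\in R$. As $\SL_3(\ZZ)$ contains none, $R\subseteq R'$.
\end{proof}

\begin{remark}
The factor $\Delta$ cannot simply be deleted from Theorem~\ref{main}. In a nontrivial group, $P$ is never conjugate to $P^{-1}$, so $\LO(G)/G$ carries an involution without fixed points. For example, $\Elo(G)$ never has exactly three classes. We do not determine which multiplicities smaller than the continuum can occur.
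\end{remark}

The groups constructed above for nonsmooth $E$ are strictly increasing unions of subgroups, so they are not finitely generated. This leaves the following question.

\begin{problem}
Does Theorem~\ref{main} hold with $G$ finitely generated?
\end{problem}

\end{document}
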